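\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Prob}[Th]{Problem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title[Matrices over Lie nilpotent rings]{Cayley--Hamilton identities for matrices over Lie nilpotent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least power of the row characteristic polynomial that annihilates every $n$-square matrix over a Lie nilpotent $\Q$-algebra of index $k$: the exponent is $n-1+2\lfloor k/2\rfloor$. We also show that the least degree of any monic identity with right coefficients has order $n(n+k)$. This replaces the bound $n^k$ given by J.~Szigeti in 1997.
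\end{abstract}

\maketitle

\section{Notations}

All rings are associative $\Q$-algebras with 1, and $n,k\ge2$. For a ring $R$, put
\[L_1=R,\qquad L_{a+1}=[L_a,R],\qquad T_a=RL_aR,\]
where brackets and products of subspaces denote linear spans. We have $L_{a+1}\subseteq L_a$ and $[L_a,L_b]\subseteq L_{a+b}$. The ring is \emph{Lie nilpotent of index $k$} if $L_{k+1}=0$. For example, Grassmann algebras have index 2.

The ring of $n$-square matrices over $R$ is $M_nR$. The \emph{row determinant} of $Y=(y_{ij})$ is
\[\rdet Y=\sum_{\pi\in\mathfrak S_n}(-1)^\pi y_{1\pi(1)}y_{2\pi(2)}\cdots y_{n\pi(n)}.\]

Let $t$ be a central indeterminate. For $p=\sum t^ip_i\in R[t]$ and $A\in M_nR$, we set $p(A)=\sum A^ip_i$, with the coefficients on the right. Division by $tI-A$ shows that
\begin{equation}\label{rem}
p(A)=0\quad\Longleftrightarrow\quad pI\in(tI-A)\,M_nR[t].
\end{equation}
In particular, the polynomials that annihilate $A$ form a right ideal.

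\section{Cayley--Hamilton identity}

J.~Szigeti \cite{Sz} proved that any $n$-square matrix over a Lie nilpotent ring of index $k$ is annihilated by a monic polynomial of degree $n^k$. He iterates a noncommutative adjoint, and each step multiplies the degree by $n$. The case of 2-square matrices over the Grassmann algebra was studied further by M.~Domokos \cite{D}. Later, J.~Szigeti, Sz.~Szil\'agyi and L.~van Wyk \cite{SSW} obtained an identity of degree $n^22^{k-2}$, of the form $p(A)^{2^{k-2}}=0$, whose coefficients are no longer all on one side. Both degrees are exponential in $k$, and we know of no earlier polynomial bound. We shall reach degree at most $n(n+k-1)$, and Section~\ref{least} shows that this is the true order of magnitude.

The method comes from P.~E.~Frenkel's minimal Cayley--Hamilton identity over a Grassmann algebra of finite rank \cite[Theorem 1]{F}. He takes a power of the characteristic polynomial and reduces to matrices whose scalar part is diagonal with distinct entries. He then expands the power and shows that the least efficient kind of factor cannot recur freely. We follow the same plan. Here the inefficient factors are commutators of even length, and the reduction to distinct eigenvalues allows us to keep at most $n$ of them.

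For $A\in M_nR$, let
\[f=\rdet(tI-A)\in R[t].\]
This polynomial is monic of degree $n$. Throughout the paper,
\[e=n-1+2\lfloor k/2\rfloor.\]

\begin{Th}\label{CH}
If $R$ is Lie nilpotent of index $k$ and $A\in M_nR$, then
\[(f^e)(A)=0.\]
\end{Th}

The power is taken in $R[t]$, before $A$ is substituted.

We need two facts about products of commutators, valid in any $\Q$-algebra. The first is a theorem of Sharma and Srivastava \cite{SS} and of Bapat and Jordan \cite{BJ}:
\begin{equation}\label{odd}
T_aT_b\subseteq T_{a+b-1}\quad\text{if $a$ or $b$ is odd.}
\end{equation}
The second is a standard identity (cf.\ \cite{GL}): for $a,b\ge 2$,
\begin{equation}\label{same}
[u,z][v,z]\in T_{a+b-1}\quad\text{if }u\in L_{a-1},\ v\in L_{b-1}.
\end{equation}
To check it, put $c=[u,z]$ and $c'=[v,z]$. Then
\[[[u,z^2],v]=[c,v]z+z[c,v]-cc'-c'c.\]
The left side and $[c,v]$ lie in $L_{a+b-1}$, so $cc'+c'c\in T_{a+b-1}$. Since $cc'-c'c\in L_{a+b}$, we get \eqref{same}.

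The counting part of the proof is contained in the following lemma.

\begin{Lemma}\label{count}
Let $S$ be Lie nilpotent of index $k$, and let $z_1,\dots,z_n\in S$. Let $J$ be the two-sided ideal generated by $z_1$ and by all commutators $[s,z_i]$ with $s\in S$ and $2\le i\le n$. Then
\[J^e\subseteq z_1S.\]
\end{Lemma}

\begin{proof}
For odd $a$, an \emph{odd factor of length $a$} is any element of $L_a$. In particular, every element of $S$ is an odd factor of length 1. For even $a$, an \emph{even factor of length $a$ and type $i$} is an element $[u,z_i]$ with $u\in L_{a-1}$; here $1\le i\le n$. A factor of length $a$ is given the weight $a-1$. Let $G_w$ be the span of all products of factors of total weight at least $w$. It is an ideal, and $G_0=S$.

Taking the commutator with $z_1$ turns an odd factor into an even factor of type 1, and an even factor into an odd one. In both cases the weight grows by 1. By the Leibniz rule, $[G_w,z_1]\subseteq G_{w+1}$, and so
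\[G_wz_1\subseteq z_1S+G_{w+1}.\]
Also, $G_w[s,z_i]\subseteq G_{w+1}$. Induction on $w$ gives $J^w\subseteq z_1S+G_w$. It remains to prove that $G_e=0$.

Consider a product of factors of total weight $w\ge e$, of which $q$ are even. We show that it vanishes by induction on $q$.

If $q=0$, then the product lies in $T_{w+1}$ by \eqref{odd}. This ideal is zero because $e\ge k$.

Let $1\le q\le n$. For all even factors but one, use the inclusion $L_a\subseteq T_{a-1}$. Only one even index is left, so \eqref{odd} can be applied repeatedly, and the product lies in $T_{w-q+2}$. Odd factors have even weight and even factors have odd weight, so $w-q$ is even. Since $w-q\ge e-n=2\lfloor k/2\rfloor-1$, we have
\[w-q+2\ge2\lfloor k/2\rfloor+2\ge k+1,\]
and the product vanishes.

Let $q>n$. Then two of the even factors have the same type. Move one of them next to the other by successive interchanges. Interchanging an even factor of length $a$ with a factor of length $b$ produces an extra term, in which these two are replaced by their commutator. That commutator lies in both $L_{a+b}$ and $L_{a+b-1}$, so it is an odd factor of weight at least $a+b-2$. The extra term thus has weight at least $w$ and fewer even factors, and it vanishes by induction.

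Finally, let the two adjacent even factors of the same type have lengths $a$ and $b$. By \eqref{same}, their product lies in $T_{a+b-1}$. As $a+b-1$ is odd, it is a sum of products of odd factors of total weight $a+b-2$. The induction hypothesis applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CH}]
Let $F$ be the free Lie nilpotent algebra of index $k$ on the entries of a matrix $X=(x_{ij})$, and let $\m$ be the ideal generated by these entries. It suffices to treat $A=X$. Put $\Lambda=\diag(1,\dots,n)$. The substitution $X\mapsto\Lambda+X$ is an automorphism of $F$, so we may treat $A=\Lambda+X$ instead. The algebra $F$ is graded, whence $\bigcap_r\m^r=0$. We may therefore assume that
\[R=F/\m^r,\qquad A=\Lambda+X.\]

Put $Y=tI-A$ and $h=\prod_{l=1}^n(t-l)^r$. The matrix $\prod_l(A-lI)$ has entries in $\m$, so $h(A)=0$. By \eqref{rem}, we have $hM_nR[t]\subseteq YM_nR[t]$. Thus it is enough to prove that $f^eI\in YM_nR[t]$ modulo $h$. By the Chinese remainder theorem, we may fix $l$ and work over
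\[S=R[t]/(t-l)^r,\]
which is Lie nilpotent of index $k$. We shall prove that $S^nf^e\subseteq YS^n$, where $S^n$ is the space of column vectors.

Modulo a nilpotent ideal of $S$, we have $Y\equiv\diag(l-i)_{i=1}^n$. Hence the matrix obtained from $Y$ by deleting the $l$-th row and column is invertible. Writing $\varepsilon_l$ for the $l$-th unit vector, we draw two conclusions. First,
\begin{equation}\label{coker}
S^n=YS^n+\varepsilon_lS.
\end{equation}
Second, there are $\zeta\in S^n$ and $y\in S$ such that
\begin{equation}\label{kernel}
\zeta_l=1,\qquad Y\zeta=\varepsilon_ly.
\end{equation}

Apply Lemma~\ref{count} with $z_1=y$, and with the other $n-1$ coordinates of $\zeta$ as $z_2,\dots,z_n$. Over $S/J$, the coordinates of $\zeta$ are central and $Y\zeta=0$. So the $l$-th column of $Y$ is a combination of the other columns with central coefficients. The row determinant is linear in each column over the center, and it vanishes when two columns are equal. It follows that $f\in J$, and therefore
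\[Sf^e\subseteq J^e\subseteq yS.\]
By \eqref{coker} and \eqref{kernel}, we conclude that $S^nf^e\subseteq YS^n+\varepsilon_lyS=YS^n$.
\end{proof}

The exponent in Theorem~\ref{CH} is the least possible for all $n$ and $k$. As in \cite{F}, this comes down to the top power of a nondegenerate quadratic element of a Grassmann algebra. The ring we use is a relative of the tensor products of Grassmann algebras in \cite{DK}.

\begin{Pro}\label{sharp}
There are a Lie nilpotent ring $R$ of index $k$ and a matrix $A\in M_nR$ such that $(f^{e-1})(A)\ne0$.
\end{Pro}

\begin{proof}
For odd $k$, the value of $e$ is the same as for $k-1$. So we may assume that $k$ is even, and then $e-1=n+k-2$.

Let $E$ be the Grassmann algebra on $\gamma$, $b_1,\dots,b_{n-1}$, $c_1,\dots,c_{n-1}$. Let $R$ be obtained from $E$ by adjoining an element $\alpha$ that anticommutes with these generators and satisfies $\alpha^k=0$. It has a basis of monomials $v\alpha^j$, where $v$ is a Grassmann monomial and $0\le j<k$.

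We first check that $R$ has index $k$. Two monomials commute except in the following two cases, where they anticommute:
\begin{enumerate}
\item[(a)] both have odd $v$, and their exponents $j$ have the same parity;
\item[(b)] one has odd $v$, and the other has even $v$ and odd $j$.
\end{enumerate}
In case (a), their product is central. Suppose that the left-normed commutator of monomials $g_1,\dots,g_{k+1}$ is nonzero. Then case (b) occurs at each of the first $k-1$ steps. Hence one of $g_1,\dots,g_k$ has odd $v$, and the other $k-1$ have even $v$ and odd $j$. As $\alpha^k=0$, the product $g_1\cdots g_k$ has $j=k-1$, and $g_{k+1}$ has $j=0$. Since $k-1$ is odd, neither (a) nor (b) applies at the last step, a contradiction.

We now define $A$. For $i<n$, put $a_{ii}=d_i=1+b_i$ and $a_{in}=c_i$, and let the other entries of the $i$-th row be zero. Let $\phi=(1+\gamma,1,\dots,1)$, and choose the last row of $A$ so that $\phi A=\alpha\phi$.

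Suppose that $p=f^{e-1}$ annihilates $A$. Then $\sum\alpha^i\phi\,p_i=0$. Subtracting the last coordinate from the first, we get
\[0=\sum\alpha^i\gamma p_i=\gamma\sum(-\alpha)^ip_i.\]
Thus $\sum(-\alpha)^ip_i\in\gamma R$. From now on we work modulo $\gamma$, and we show that this sum is nonzero.

Write $f=\nu+g$, where $\nu$ is obtained from $f$ by setting $t=\alpha=0$, so that $g$ lies in the ideal $(t,\alpha)$. We have
\[(-1)^n\nu=\sum_{i<n}\bigl(d_1\cdots d_{i-1}c_id_{i+1}\cdots d_{n-1}d_i-d_1\cdots d_{n-1}c_i\bigr).\]
This has no terms of degree 0 or 1. Its quadratic part is the central element
\[\omega=2\sum_{i\le j<n}c_ib_j,\qquad\text{and}\qquad\omega^{n-1}=2^{n-1}(n-1)!\prod_{i<n}c_ib_i.\]
If all $b_i$ and $c_i$ are set to zero, then $g$ becomes $(t-1)^{n-1}(t-\alpha)$.

Expand $(\nu+g)^{n+k-2}$. Terms with at least $n$ factors $\nu$ are zero, as there are only $2n-2$ Grassmann generators left. Terms with at least $k$ factors $g$ lie in $(t,\alpha)^k$, so they vanish when $-\alpha$ is substituted for $t$. The remaining terms have exactly $n-1$ factors $\nu$ and $k-1$ factors $g$. In these, $\nu$ may be replaced by $(-1)^n\omega$, and $g$ by $(-1)^{n-1}(t-\alpha)$. Therefore
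\[\sum(-\alpha)^ip_i=\pm\binom{n+k-2}{n-1}(2\alpha)^{k-1}\omega^{n-1}\ne0.\qedhere\]
\end{proof}

\section{Monic identities of least degree}\label{least}

We now allow arbitrary monic polynomials. Let $c(n,k)$ be the least $N$ such that every $n$-square matrix over every Lie nilpotent ring $R$ of index $k$ is annihilated by a monic polynomial of degree $N$ in $R[t]$. In this notation, Szigeti's theorem says that $c(n,k)\le n^k$.

\begin{Th}\label{order}
We have
\[\max\left\{nk,\left\lfloor\frac{(n+1)^2}4\right\rfloor\right\}\le c(n,k)\le n\left(n-1+2\lfloor k/2\rfloor\right).\]
\end{Th}

In particular,
\[\tfrac15\,n(n+k)\le c(n,k)<n(n+k).\]
Moreover, $c(n,k)\sim nk$ as $k/n\to\infty$, and $c(2,k)=2k$ for odd $k$. Our upper bound is smaller than $n^k$ whenever $k\ge3$. For $k=2$, Szigeti's $n^2$ remains slightly better than our $n^2+n$, and the theorem shows that it has the right order.

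The upper bound is Theorem~\ref{CH}. The two lower bounds are Propositions~\ref{linear} and~\ref{quadratic} below.

\begin{Pro}\label{linear}
We have $c(n,k)\ge nk$.
\end{Pro}

\begin{proof}
Let $R$ be the free algebra on $y$ and $u$, modulo all words of length greater than $k$. It is Lie nilpotent of index $k$. Let $V\in M_nR$ have 1 on the diagonal and $u$ everywhere else. This matrix is invertible. Put
\[A=V^{-1}\diag(i+y)_{i=1}^nV.\]

Suppose that $p$ is monic and $p(A)=0$. Fix $i$, and write $p=\sum_j(t-i)^jq_j$ with $q_j\in R$. An off-diagonal entry in the $i$-th row of $Vp(A)$ is
\[\sum_jy^juq_j=0.\]
For $j<k$, the coefficient of the word $y^ju$ in this sum is the constant term of $q_j$, which must therefore vanish. So the image of $p$ in $\Q[t]$ is divisible by $(t-i)^k$. This holds for $i=1,\dots,n$, whence $\deg p\ge nk$.
\end{proof}

For the quadratic bound we use supermatrices. Let $n=a+b$ with $a,b\ge1$. The \emph{generic supermatrix} $Y=(y_{ij})$ has as its entries the generators of a free supercommutative algebra, with $y_{ij}$ odd if exactly one of $i,j$ exceeds $a$. In block form, its Berezinian is
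\[\Ber Y=\det\left(Y_{11}-Y_{12}Y_{22}^{-1}Y_{21}\right)\det(Y_{22})^{-1}.\]
Recall \cite{B} that $\Ber$ is multiplicative on invertible supermatrices. The proof of the next lemma is the usual odd reflection argument for $\mathfrak{gl}(a|b)$.

\begin{Lemma}\label{ber}
Let $g$ be a nonzero homogeneous polynomial in the entries of $Y$. If $g\Ber Y$ is a polynomial, then $\deg g\ge(a+1)b$.
\end{Lemma}

\begin{proof}
Let $P$ be the space of all homogeneous polynomials of degree $\deg g$ whose product with $\Ber Y$ is a polynomial. The Berezinian is not a zero divisor. It is homogeneous in each row, of degree $-1$ in each of the last $b$ rows. Hence $P$ is spanned by polynomials that are homogeneous in each row, and these have degree at least 1 in each of the last $b$ rows.

Let $D_{ij}$ be the superderivation that sends $y_{jl}$ to $y_{il}$ for all $l$ and kills the other entries. For $i\ne j$, it is an infinitesimal elementary row operation, so it kills $\Ber Y$ and preserves $P$. We may assume that $g$ is homogeneous in each row, with lexicographically largest sequence of row degrees among such elements of $P$. Then $D_{ij}g=0$ for $i<j$.

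Fix $i\le a$. Put $g_a=g$ and $g_j=D_{ji}g_{j-1}$ for $a<j\le n$. For $a<l<j$, we have
\[D_{ij}D_{li}+D_{li}D_{ij}=D_{lj}.\]
The operator $D_{lj}$ kills $g$ and commutes with $D_{l'i}$ for $a<l'<j$. It follows that $D_{ij}g_{j-1}=0$. Consequently,
\[D_{ij}g_j=(D_{ij}D_{ji}+D_{ji}D_{ij})g_{j-1}=(D_{ii}+D_{jj})g_{j-1}.\]
This is a positive multiple of $g_{j-1}$, because $g_{j-1}$ has positive degree in row $j$. So $g_n\ne0$. Each of the $b$ steps lowered the degree in row $i$ by one, and thus $g$ has degree at least $b$ in row $i$. Adding up the degrees in all rows gives $\deg g\ge ab+b$.
\end{proof}

\begin{Pro}\label{quadratic}
We have $c(n,k)\ge\lfloor(n+1)^2/4\rfloor$.
\end{Pro}

\begin{proof}
Take $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, so that $(a+1)b=\lfloor(n+1)^2/4\rfloor$. Let $X$ be the generic supermatrix, and let $R$ be the algebra generated by its entries. This algebra has index 2, and hence also index $k$.

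Suppose that $p(X)=0$, where $p$ is monic of degree $N$. The $(i,j)$ entry of $X^s$ is homogeneous of degree $s$ and has the parity of $x_{ij}$. Passing to components, we may assume that each $p_i$ is even and homogeneous of degree $N-i$. In particular, the $p_i$ are central.

We claim that the Laurent series $p\cdot\Ber(tI-X)\in R((t^{-1}))$ has no negative powers of $t$. As in the proof of Theorem~\ref{CH}, we may apply the automorphism $X\mapsto A=\Lambda+X$ and work modulo $\m^r$, where $\m$ is generated by the entries of $X$. If the off-diagonal entries of $A$ lie in $\m^s$, then conjugation by the supermatrix with diagonal entries 1 and off-diagonal entries $a_{ij}/(i-j)$ moves them into $\m^{s+1}$. Thus $A$ is conjugate to $\diag(\mu_i)_{i=1}^n$, where $\mu_i$ is even and $\mu_i\equiv i$ modulo $\m$. We have $p(\mu_i)=0$ for all $i$, and the differences $\mu_i-\mu_j$ are invertible for $i\ne j$. So $p$ is divisible by $\prod_i(t-\mu_i)$. Since
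\[\Ber(tI-A)=\prod_{i\le a}(t-\mu_i)\prod_{i>a}(t-\mu_i)^{-1},\]
the claim follows.

The entries of $Y=tI-X$, together with $t$, are free generators of $R[t]$. In these generators, write $p=\sum t^jg_j(Y)$, where $g_j$ is homogeneous of degree $N-j$. By the claim, every $g_j\Ber Y$ is a polynomial. Some $g_j$ is nonzero, so Lemma~\ref{ber} gives $N\ge(a+1)b$.
\end{proof}

For a narrower class of rings, the least degree can be found exactly. Put $R^{(1)}=R$, and let $R^{(j+1)}$ be the ideal generated by $[R^{(j)},R]$. Following \cite{J}, consider the rings with $R^{(k+1)}=0$; they are called \emph{strongly} Lie nilpotent of index $k$.

\begin{Pro}
Over strongly Lie nilpotent rings of index $k$, we have $(f^k)(A)=0$, and $nk$ is the least degree of a monic identity in general.
\end{Pro}

\begin{proof}
The identity $[x,y]w=[x,yw]-y[x,w]$ shows that $R^{(2)}R^{(j)}\subseteq R^{(j+1)}$. Put $Y=tI-A$. Lifting the classical adjoint from the commutative ring $(R/R^{(2)})[t]$, we find $Z$ such that $YZ=fI+C$ with $C\in M_nR^{(2)}[t]$. For $B\in M_nR^{(j)}[t]$, we have
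\[Bf=YZB-CB+(Bf-fB)\in YM_nR[t]+M_nR^{(j+1)}[t].\]
Starting from $B=I$ and applying this $k$ times, we get $(f^k)(A)=0$ by \eqref{rem}. The lower bound holds because the ring in the proof of Proposition~\ref{linear} is strongly Lie nilpotent of index $k$.
\end{proof}

For general Lie nilpotent rings, Theorem~\ref{order} settles the order of growth, but it leaves the exact value open in most cases.

\begin{Prob}
What is the exact value of $c(n,k)$? In particular, is $c(2,k)=2k$ for even $k$ as well?
\end{Prob}

For $k=2$, the answer to the second question is yes, by Proposition~\ref{linear} and \cite{Sz}.

\end{document}
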